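# A short proof of the Esser–Jaffard theorem on generic divergence of wavelet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Jaffard proved that a wavelet series with generic coefficients in a Besov sequence space is maximally divergent. Here "generic" may mean prevalent, residual or lineable. We give a short, self-contained proof for all $s\in\mathbb R$ and $0<p,q\le\infty$. One explicit $G_\delta$ set, defined using reciprocals of binomial coefficients, serves for all three notions. One union bound shows that this set is prevalent, and the law of large numbers gives the spectrum of its elements.

## 1. The theorem

Scalars are real or complex, $\log$ is to base 2, $\dim$ is Hausdorff dimension, and $1/\infty=0$.

Let $\psi^{(1)},\dots,\psi^{(N)}$ be bounded functions on $\mathbb R^d$ that decay faster than every power of $|x|$. For $j\ge0$, the indices of *scale* $j$ form the set
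$$\Lambda_j=\{(i,j,k):1\le i\le N,\ k\in\mathbb Z^d\}.$$
For $\lambda=(i,j,k)$, put $\psi_\lambda(x)=\psi^{(i)}(2^jx-k)$.

The system has the **dyadic covering property** if there are $\kappa>0$ and finitely many indices $(i_l,j_l,k_l)$, $1\le l\le L$, with all $j_l\ge1$, such that
$$\max_{l}|\psi^{(i_l)}(2^{j_l}x-k_l)|\ge\kappa\qquad\text{for every }x\in[0,1)^d.$$
We then write $M=\max_l j_l$.

The space $b^{s,q}_p$ consists of the sequences $c=(c_\lambda)$ for which
$$\|c\|=\Big\|\Big(2^{(s-d/p)j}\,\|c\|_{\ell^p(\Lambda_j)}\Big)_{j\ge0}\Big\|_{\ell^q}<\infty .$$
It is complete for the metric $\|c-c'\|^{\min(1,p,q)}$. The **divergence exponent** of the series $\sum c_\lambda\psi_\lambda$ at $x$ is
$$\delta_c(x)=\limsup_{j\to\infty}\frac1j\log\sup_{\lambda\in\Lambda_j}|c_\lambda\psi_\lambda(x)|.$$

Put $I=[-s,\,d/p-s]$. A sequence $c\in b^{s,q}_p$ is **maximally divergent** if:

- $\delta_c(x)\in I$ for every $x\in\mathbb R^d$;
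- $\delta_c(x)=-s$ for Lebesgue-almost every $x$;
- $\dim\{x\in B:\delta_c(x)=\gamma\}=d-sp-\gamma p$ for every $\gamma\in I$ and every nonempty open $B\subset\mathbb R^d$.

For $p=\infty$ this means that $\delta_c=-s$ everywhere.

A subset of $b^{s,q}_p$ is:

- *prevalent* if it contains a Borel set $G$ such that, for some compactly supported probability measure $\nu$, we have $\nu(G-c)=1$ for all $c$ [7, 11];
- *residual* if it contains a dense $G_\delta$ set;
- *maximal lineable* if, together with $0$, it contains a vector subspace of the same algebraic dimension as the whole space.

**Theorem** (Esser–Jaffard [10]). *Let $s\in\mathbb R$ and $p,q\in(0,\infty]$.*

**(A)** *Every $c\in b^{s,q}_p$ satisfies $\delta_c\le d/p-s$ everywhere. If $p<\infty$, then $\dim\{\delta_c\ge\gamma\}\le d-sp-\gamma p$ for all $\gamma\in I$.*

**(B)** *Assume the dyadic covering property. Then the set of maximally divergent sequences is prevalent, residual and maximal lineable in $b^{s,q}_p$. If $q<\infty$, the subspace in the last assertion can be chosen dense.*

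In the arXiv numbering of [10], prevalence is the main result, Theorem 3.2. The other assertions are Proposition 2.2, Theorems 4.1 and 4.2, and Corollary 4.1. That corollary also assumes $p<\infty$.

## 2. Previous work and what is new

### Known proofs

Aubry [1] proved the upper bound for wavelet expansions of $L^p$ functions, and its sharpness for the Haar basis.

The only proof of the full theorem that I know is the original one [10]. Following Jaffard's work on Hölder spectra [12], it places large coefficients near dyadic rationals. It then measures the resulting sets of well-approximable points by a ubiquity or mass transference theorem.

Bayart and Heurteaux [4] gave an abstract residuality theorem that avoids well-approximable points. It applies to separable spaces with $p\ge1$. It takes as input a nested family of sets, one of each dimension, each with positive finite Hausdorff measure in that dimension. It then constructs a residual set for each of a dense sequence of dimensions.

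Bayart [3] proved prevalent and residual results for partial sums and remainders. He assumes compactly supported orthonormal wavelets, $s\ge0$ and $1\le p,q<\infty$, and uses Cantor sets adapted to the wavelet. His problem involves cancellation between terms and is not treated here.

The results of [3] and [4] do not cover the full theorem above.

### What is new

The contribution of this paper is the proof. It replaces the steps of [10] as follows.

| Task | In [10] | Here |
|---|---|---|
| Lower bounds on dimensions | Mass transference and Hausdorff measures with a logarithmic correction | The law of large numbers |
| Prevalence | Two families of events, two Borel–Cantelli arguments over windows of different lengths, and a comparison of coefficients across scales | One union bound |
| Residuality | A separate construction, with cases according to whether $p$ and $q$ are finite | The prevalent set is already a $G_\delta$ |
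| Upper bound | Enlarged cubes and a split into near and far wavelets | One interchange of sums |

The first two savings have a common cause. At a well-approximable point, the large coefficients of [10] may occur only at sparse scales, so the random construction must succeed close to those scales. Our weights have the right size at *all* large scales at the points that matter. Success at any infinite set of scales is then enough.

Apart from basic measure theory and the definition of Hausdorff dimension, the only outside result used is the strong law of large numbers for coin tossing.

### Borrowed ideas

From [10] I keep the grouping of scales into blocks of length $M$, the use of independence between blocks, the use of (A) to isolate exact level sets, and the use of powers of $j$ for lineability. The covering argument for (A) is standard; see [4].

Computing dimensions with Bernoulli measures goes back to work of Besicovitch, Eggleston and Billingsley [5, 9, 6]. Digit-frequency sets also appear in Bayart's study of generic measures [2]. The binomial weight is the classical one from enumerative coding [8]. The union bound is the usual proof that subcritical percolation on a tree dies out.

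## 3. Proof

Multiplying the coefficients of scale $j$ by $2^{(s-d/p)j}$ is a linear isometry of $b^{s,q}_p$ onto $X=b^{d/p,q}_p=\ell^q(\ell^p)$. It adds $s-d/p$ to every divergence exponent. **We may therefore assume $s=d/p$.**

The coefficients and the wavelets are now bounded, so $\delta_c\le0$. This is the first assertion of (A). For $p<\infty$, put
$$h_c=-p\,\delta_c\ge0.$$
The rest of (A) says that $\dim\{h_c\le\alpha\}\le\alpha$ for $\alpha\in[0,d]$. Maximal divergence says that $h_c\le d$ everywhere, that $h_c=d$ almost everywhere, and that
$$\dim\{x\in B:h_c(x)=\alpha\}=\alpha$$
for all $\alpha\in[0,d]$ and all nonempty open $B$.

Let $\mathcal D_j$ be the set of dyadic cubes $2^{-j}(k+[0,1)^d)$, $k\in\mathbb Z^d$, of *generation* $j$. Let $Q_j(x)$ be the one containing $x$. Hausdorff dimension can be computed with dyadic covers, because a set of diameter at most $r$ meets at most $2^d$ dyadic cubes of side in $(r,2r]$.

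### Step 1. The upper bound

Let $p<\infty$ and $c\in X$. By the decay assumption,
$$A=\max_i\sum_{Q\in\mathcal D_0}\sup_Q|\psi^{(i)}|^p<\infty .$$
For $Q\in\mathcal D_j$, put $u(Q)=\sum_{\lambda\in\Lambda_j}|c_\lambda|^p\sup_Q|\psi_\lambda|^p$. Interchanging sums gives
$$\sum_{Q\in\mathcal D_j}u(Q)\le A\|c\|^p.$$
Hence, for $\beta>0$, at most $A\|c\|^p2^{\beta j}$ cubes of $\mathcal D_j$ satisfy $u(Q)>2^{-\beta j}$.

If $h_c(x)<\beta$, then $x$ lies in such a cube for infinitely many $j$. So for every $n$, these cubes with $j\ge n$ cover $\{h_c<\beta\}$. For $\beta'>\beta$ we have $\sum_{j\ge n}2^{\beta j}2^{-\beta'j}\to0$, and therefore $\dim\{h_c<\beta\}\le\beta$. Letting $\beta\downarrow\alpha$ gives
$$\dim\{h_c\le\alpha\}\le\alpha\qquad(\alpha\ge0).\tag{1}$$
This proves (A).

### Step 2. The set $G$

From now on $0<p\le\infty$ and the dyadic covering property holds.

A cube $Q\in\mathcal D_j$ is determined by the unit cube $m+[0,1)^d$ containing it, $m\in\mathbb Z^d$, together with $dj$ binary digits: the first $j$ digits after the point in each coordinate. Let $n(Q)$ be the number of these digits equal to 1. With $|m|=\sum_i|m_i|$, define
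$$w(Q)=2^{-|m|}\binom{dj}{n(Q)}^{-1},\qquad a(Q)=2^{-\sqrt j}\,w(Q)^{1/p}.$$
For $0\le n\le dj$, each unit cube contains exactly $\binom{dj}{n}$ cubes of $\mathcal D_j$ with $n(Q)=n$. Thus
$$\sum_{Q\in\mathcal D_j}w(Q)=3^d(dj+1).\tag{2}$$

To $Q=2^{-j}(k+[0,1)^d)$ attach the set of indices
$$S(Q)=\{(i_l,\ j+j_l,\ 2^{j_l}k+k_l):1\le l\le L\}.$$
Their scales lie in $(j,j+M]$. The covering property, applied to the point $2^jx-k$, gives
$$\max_{\lambda\in S(Q)}|\psi_\lambda(x)|\ge\kappa\qquad(x\in Q).\tag{3}$$

Let $J=\{M,2M,3M,\dots\}$ and $\mathcal D=\bigcup_{j\in J}\mathcal D_j$. Call a cube $Q\in\mathcal D$ **good** for $c$ if $|c_\lambda|>a(Q)$ for all $\lambda\in S(Q)$, and **bad** otherwise. Define
$$G=\{c\in X:\ \text{every }Q\in\mathcal D\text{ is a finite union of cubes that are good for }c\}.$$

### Step 3. $G$ is generic in all three senses

**$G$ is a $G_\delta$ set.** The goodness of finitely many given cubes is a finite set of strict inequalities on coordinates of $c$. So for each of the countably many $Q\in\mathcal D$, the condition in the definition of $G$ is open.

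**Prevalence.** For $j\in J$, define a sequence $e_j$ by the coordinatewise supremum
$$e_j=\sup_{Q\in\mathcal D_j}a(Q)\mathbf 1_{S(Q)}.$$
It is supported on the $M$ scales in $(j,j+M]$, so the $e_j$ have disjoint supports. If $p<\infty$, then $\|e_j\|_{\ell^p}^p\le L\sum_{Q\in\mathcal D_j}a(Q)^p$. If $p=\infty$, then $\|e_j\|_{\ell^\infty}=2^{-\sqrt j}$. Using (2), we get in both cases
$$\|e_j\|=O\big(j^{1/p}2^{-\sqrt j}\big).$$
Consequently
$$T(t)=\sum_{j\in J}t_je_j$$
converges in $X$ for every scalar sequence $t$ of at most polynomial growth.

Put $K=2^{dM+2}L$. The convergence is uniform on the compact space $[0,K]^J$, so $T$ is continuous there. Choose the $t_j$ independently and uniformly in $[0,K]$. Then the law $\nu$ of $T(t)$ has compact support.

Fix $c\in X$, and consider goodness for $c+T(t)$. Let $j\in J$, $R\in\mathcal D_j$ and $\lambda\in S(R)$. The $\lambda$-coordinate of $c+T(t)$ is $c_\lambda+t_je_j(\lambda)$, where $e_j(\lambda)\ge a(R)>0$. The values of $t_j$ for which its modulus is at most $a(R)$ lie in an interval of length 2. Hence
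$$\mathbb P(R\text{ is bad})\le 2L/K=2^{-dM-1},$$
and this event depends only on $t_j$.

Now fix $Q\in\mathcal D$, of generation $j$, and $r\ge1$. There are $2^{dMr}$ chains of dyadic cubes
$$Q\supset R_1\supset\dots\supset R_r$$
in which $R_1,\dots,R_r$ have generations $j+M,\dots,j+rM$. By independence, the probability that $R_1,\dots,R_r$ are all bad in at least one chain is at most
$$2^{dMr}\big(2^{-dM-1}\big)^r=2^{-r}.$$
Outside this event, each point of $Q$ lies in a good subcube of generation at most $j+rM$, so $Q$ is a finite union of good cubes. Let $r\to\infty$, and then intersect over the countably many $Q$. We obtain
$$\mathbb P\big(c+T(t)\in G\big)=1\qquad\text{for every }c\in X.\tag{4}$$
Thus $G$ is prevalent.

**Residuality.** The map $T$ is continuous, $T(0)=0$, and every neighbourhood of $0$ in $[0,K]^J$ has positive probability. So by (4), every neighbourhood of every $c$ meets $G$. Hence $G$ is a dense $G_\delta$ set.

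**Lineability.** For $b>0$, let $v_b=\sum_{j\in J}j^be_j\in X$. A nontrivial finite linear combination of the $v_b$ has the form $T(t)$ with $|t_j|\to\infty$. Every cube of $\mathcal D$ of large enough generation is good for it, so it lies in $G$. Since $0\notin G$, the $v_b$ are linearly independent. Their span has dimension continuum, which is maximal because $X$ has the cardinality of the continuum.

These combinations stay in $G$ when we add an element of the subspace $F\subset X$ of sequences supported on finitely many scales. If $q<\infty$, then $F$ is dense. In that case, take a surjection $b\mapsto(f_b,\varepsilon_b)$ from $(0,\infty)$ onto $F\times(0,\infty)$. The vectors $f_b+\varepsilon_bv_b/\|v_b\|$ form a dense set, and all their nontrivial combinations lie in $G$. They therefore span a dense subspace of maximal dimension inside $G\cup\{0\}$.

### Step 4. Every $c\in G$ is maximally divergent

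Let $c\in G$ and $x\in\mathbb R^d$. Applying the definition of $G$ to arbitrarily small cubes containing $x$ shows that $Q_j(x)$ is good for infinitely many $j$. For each such $j$, (3) gives an index $\lambda$ of scale in $(j,j+M]$ with
$$|c_\lambda\psi_\lambda(x)|\ge\kappa\,2^{-\sqrt j}\,w(Q_j(x))^{1/p}.$$
If $p=\infty$, this gives $\delta_c(x)\ge0$. Hence $\delta_c=0$ everywhere, as required.

Now let $p<\infty$. The same inequality gives
$$h_c(x)\le\limsup_{j\to\infty}\frac{-\log w(Q_j(x))}{j}\qquad\text{for every }x.\tag{5}$$
Since $\binom{dj}{n}\le2^{dj}$, it follows that **$h_c\le d$ everywhere**.

*The level $\alpha=0$.* If $x$ has dyadic rational coordinates, then $n(Q_j(x))$ is bounded. So $1/w(Q_j(x))$ grows at most polynomially in $j$, and $h_c(x)=0$ by (5). Thus $\{h_c=0\}$ meets every nonempty open set. It has dimension $0$ by (1).

*The levels $0<\alpha\le d$.* Choose $\theta\in(0,\frac12]$ with $dH(\theta)=\alpha$, where
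$$H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta).$$
Let $\mu=\mu_\theta$ be the measure on $\mathbb R^d$ whose restriction to each unit cube is the law of a point with independent binary digits, each equal to 1 with probability $\theta$. Thus
$$\mu(Q)=\theta^{n(Q)}(1-\theta)^{dj-n(Q)}>0\qquad(Q\in\mathcal D_j).$$
By the strong law of large numbers,
$$\frac{-\log\mu(Q_j(x))}{j}\longrightarrow\alpha\qquad\text{for $\mu$-almost every }x.\tag{6}$$

The unit cube containing $Q$ has mass 1, and it contains $\binom{dj}{n(Q)}$ disjoint cubes of mass $\mu(Q)$. Therefore
$$w(Q)\ge2^{-|m|}\mu(Q).$$
Together with (5) and (6), this shows that $h_c\le\alpha$ holds $\mu$-almost everywhere.

Next, **every set $Z$ with $\dim Z<\alpha$ is $\mu$-null.** This is the usual mass distribution argument. Choose $\beta>0$ with $\dim Z<\beta<\alpha$. By (6), up to a null set, $Z$ is the union over $r\ge1$ of the sets
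$$Z_r=\{x\in Z:\ \mu(Q_j(x))\le2^{-\beta j}\text{ for all }j\ge r\}.$$
Given $\varepsilon>0$, cover $Z_r$ by dyadic cubes $Q$ of generation at least $r$, each meeting $Z_r$, with $\sum\operatorname{side}(Q)^\beta<\varepsilon$. Each of them satisfies $\mu(Q)\le\operatorname{side}(Q)^\beta$, so their total mass is less than $\varepsilon$. Thus each $Z_r$ is null, and so is $Z$.

By (1), the set $\{h_c<\alpha\}$ is a countable union of sets of dimension less than $\alpha$. It is therefore null, and
$$h_c=\alpha\qquad\mu\text{-almost everywhere}.\tag{7}$$
If $B$ is open and nonempty, then $\mu(B)>0$. So $\{x\in B:h_c(x)=\alpha\}$ is not null, and its dimension is at least $\alpha$. By (1), **its dimension equals $\alpha$**.

Finally, for $\alpha=d$ we have $\theta=\frac12$, and $\mu$ is Lebesgue measure. Then (7) says that **$h_c=d$ Lebesgue-almost everywhere**.

Hence every $c\in G$ is maximally divergent. With Step 3, this proves (B). ∎

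## 4. By-products

**Divergence at a prescribed point.** Fix $x_0\in\mathbb R^d$ and replace $w(Q)$ by $w(Q)+\mathbf 1_Q(x_0)$. The sum in (2) increases by 1 and all lower bounds on $w$ persist, so the proof is unchanged. For $p<\infty$, (5) now also gives $h_c(x_0)=0$. In the original normalization, the maximally divergent sequences with $\delta_c(x_0)=d/p-s$ are therefore generic in all three senses. (For $p=\infty$ this is already part of (B).) This contains the last theorem of [10], Theorem 5.1.

**Explicit measures on the level sets.** For $p<\infty$, (7) shows that a generic $c$ satisfies, simultaneously for all $\theta\in(0,\frac12]$,
$$\delta_c(x)=\frac dp\big(1-H(\theta)\big)-s\qquad\text{for $\mu_\theta$-almost every }x.$$
These measures depend neither on $c$ nor on the wavelets.

**Weaker decay.** Fast decay was used only to get $A<\infty$ in Step 1. For $p<\infty$, it suffices that $|\psi^{(i)}(x)|\le C(1+|x|)^{-\sigma}$ for some $\sigma>d/p$. For $p=\infty$, boundedness suffices.

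## References

1. J.-M. Aubry, *On the rate of pointwise divergence of Fourier and wavelet series in $L^p$*, J. Approx. Theory 138 (2006), 97–111.
2. F. Bayart, *Multifractal spectra of typical and prevalent measures*, Nonlinearity 26 (2013), 353–367; arXiv:1207.1004.
3. F. Bayart, *Convergence and divergence of wavelet series: multifractal aspects*, Proc. London Math. Soc. 119 (2019); arXiv:1801.06336.
4. F. Bayart and Y. Heurteaux, *Multifractal phenomena and packing dimension*, Rev. Mat. Iberoam. 35 (2019); arXiv:1610.00981.
5. A. S. Besicovitch, *On the sum of digits of real numbers represented in the dyadic system*, Math. Ann. 110 (1934), 321–330.
6. P. Billingsley, *Ergodic Theory and Information*, Wiley, 1965.
7. J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.
8. T. M. Cover, *Enumerative source encoding*, IEEE Trans. Inform. Theory 19 (1973), 73–77.
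9. H. G. Eggleston, *The fractional dimension of a set defined by decimal properties*, Quart. J. Math. 20 (1949), 31–36.
10. C. Esser and S. Jaffard, *Divergence of wavelet series: a multifractal analysis*, Adv. Math. 328 (2018); arXiv:1701.02982.
11. B. R. Hunt, T. Sauer and J. A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.
12. S. Jaffard, *On the Frisch–Parisi conjecture*, J. Math. Pures Appl. 79 (2000), 525–552.
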